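\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{A short proof of local well-posedness for the Schr\"odinger-KdV
system in $H^{-3/16}\times H^{-3/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Ban, Chen and Zhang
that the Schr\"odinger-KdV system without cubic term is locally well-posed in
$H^{-3/16}\times H^{-3/4}$. The Duhamel equations are solved directly, by
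contraction in a Bourgain space with an explicit weight. Apart from three
classical Strichartz estimates, the argument is self-contained. It also covers
$H^{s_1}\times H^{s_2}$ for $-3/4\leq s_2\leq 4s_1\leq 0$.
\end{abstract}

\section{Introduction}

Let $\alpha,\gamma\in\R$, and consider on the real line the problem
\begin{equation*}\label{model}\tag{S-KdV}
\left\{
\begin{aligned}
&i\partial_t u+\partial_{xx}u=\alpha uv,\\
&\partial_t v+\partial_{xxx}v=\partial_x(\gamma|u|^2-v^2/2),\\
&(u,v)|_{t=0}=(u_0,v_0)\in H^{s_1}\times H^{s_2}.
\end{aligned}
\right.
\end{equation*}
This is the case $\beta=0$ of the Schr\"odinger-KdV system, in which the first
equation has no term $\beta|u|^2u$. It describes a short wave $u$ in resonance
with a long wave $v$; see \cite{CL} for the physical background.

The low regularity theory was developed by Bekiranov--Ogawa--Ponce \cite{BOP}
and Corcho--Linares \cite{CL}, and Wu \cite{Wu} reached
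$H^{-3/16+}\times H^{-3/4+}$. For the KdV equation alone, the bilinear
estimate of Kenig--Ponce--Vega \cite{KPV96} fails in $H^{-3/4}$ \cite{NTT}.
Guo \cite{Guo} and Kishimoto \cite{Kis} obtained a contraction there in spaces
with an $\ell^1$ sum over modulations and a separate structure at low
frequency. For the system, the line $s_2=-3/4$ was reached by Guo--Wang
\cite{GW} and, for $s_1>-3/16$, by Wang--Cui \cite{WC}. The corner
$(-3/16,-3/4)$ is due to Ban--Chen--Zhang \cite[Theorem 1.1]{BCZ2}.

Our purpose is to reprove this last result. The space $Z(I)$ and the meaning
of the nonlinear terms are specified in Section \ref{spaces}.

\begin{thm}\label{main}
\eqref{model} is locally well-posed in $\mathcal H=H^{-3/16}\times H^{-3/4}$.
More precisely, for every $r>0$ there is $T=T(r,\alpha,\gamma)>0$ such that
all data with $\|(u_0,v_0)\|_{\mathcal H}<r$ have a solution in
$Z([-T,T])\subset C([-T,T];\mathcal H)$. The solution map is Lipschitz and
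real analytic on this ball, and $v$ is real if $v_0$ is real. On any compact
interval $I\ni0$ there is at most one solution in $Z(I)$.
\end{thm}

\begin{coro}\label{triangle}
The same holds in $H^{s_1}\times H^{s_2}$, with the corresponding space $Z$,
whenever $-3/4\leq s_2\leq 4s_1\leq 0$.
\end{coro}

For the range $s_1\geq0$, and for the sharpness of the conditions
$-3/4\leq s_2\leq 4s_1$, we refer to \cite{BCZ1}.

Both $\partial_x(|u|^2)$ and $\partial_x(v^2)$ are critical in $\mathcal H$.
The first spreads its output evenly over many dyadic modulations, which
conflicts with the $\ell^1$ structure used for the second. In \cite{BCZ2} the
system is rescaled, the first equation is substituted into the second, and the
quadratic iterate generated by $u_0$ is subtracted from $v$. That iterate and
its interactions are then analysed at several scales in $U^2$ and $V^2$
spaces, with the help of maximal function and local smoothing estimates.

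We remove the conflict by changing the weight. To motivate the choice, write
$l$ for the modulation of $v$. In the interactions that force $s_2\geq-3/4$,
two Airy waves of frequency $N$ meet a third wave with $l\sim|\xi|N^2$. If the
third wave has the weight $(l/|\xi|)^{3/8}\sim N^{3/4}$, these interactions
are controlled by the $L^4$ Strichartz estimate, whether that wave is an input
or the output. The $L^4$ estimate uses only slightly more than $3/8$ of a
power of the other two modulations. At high frequency and small modulation we
may therefore use a power of $l$ \emph{below} $1/2$, and then
$\partial_x(|u|^2)$ has no logarithmic divergence. What remains is three
bilinear estimates, which we prove by comparing multipliers pointwise, without
dyadic decompositions. No estimate from \cite{BCZ1,BCZ2,Guo,Kis} is used.

Apart from this choice of weight, the tools are known. The spaces, including
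the auxiliary $L^2_\xi L^1_\tau$ norm, go back to Bourgain \cite{Bou} and
Ginibre--Tsutsumi--Velo \cite{GTV}. Other weights that couple frequency and
modulation appear in \cite{BouKP,BT,Liu}, and the truncation of the modulation
at the inverse time scale is borrowed from \cite{IKT}. We use the multiplier
notation of Tao \cite{Tao} and the standard transversality estimate, as in
\cite{KPV96,Gru}. That the coupling terms are either nonresonant or
transversal was already exploited in \cite{CL,GW}.

Section \ref{spaces} contains the spaces, the linear estimates and two basic
multiplier bounds. The coupling terms are treated in Section \ref{coupling}.
In Section \ref{kdv} we estimate $\partial_x(v^2)$ and prove Theorem
\ref{main} and Corollary \ref{triangle}.

\textbf{Notations.} Throughout,
\[
\delta=1/100,\qquad b=1/2+\delta,\qquad 0<T\leq1,\qquad \jb{\xi}=1+|\xi|.
\]
The constants in $\lesssim$ and $\sim$ never depend on $T$. We write
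$\wh f=\mathscr Ff=\int e^{-i(t\tau+x\xi)}f\,dtdx$, and likewise in one
variable. The indicator of $\Omega$ is $\chi_\Omega$. Fix a real
$\eta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and put
$\eta_T(t)=\eta(t/T)$. Finally, $S(t)=e^{it\partial_{xx}}$,
$K(t)=e^{-t\partial_{xxx}}$, and
\[
\mathscr AF=\int_0^tS(t-s)F(s)\,ds,\qquad
\mathscr BF=\int_0^tK(t-s)F(s)\,ds.
\]

\section{Function spaces and basic estimates}\label{spaces}

Let $l_S=T^{-1}+|\tau+\xi^2|$ and $l_K=T^{-1}+|\tau-\xi^3|$. The weight is
\begin{equation}\label{weight}
m(\xi,l)=\min\Big\{\jb{\xi}^{-3/4}\big(l^{1-b}+\jb{\xi}^{-3\delta}l^{b}\big),\
(l/|\xi|)^{3/8}\Big\}.
\end{equation}
Define $\|u\|_X=\|\wh u\|_{\wh X}$ and $\|v\|_Y=\|\wh v\|_{\wh Y}$, where
\[
\|g\|_{\wh X}=\|\jb{\xi}^{-3/16}l_S^{b}\,g\|_{L^2},\qquad
\|g\|_{\wh Y}=\|m(\xi,l_K)g\|_{L^2}+\|\jb{\xi}^{-3/4}g\|_{L^2_\xi L^1_\tau}.
\]
Let $Z=X\times Y$, and let $Z(I)$ be the space of restrictions to $I\times\R$,
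with the quotient norm. Different values of $T$ give equivalent norms. We
write $X_1,Y_1,Z_1$ for the norms with $T=1$.

For $l\geq1$ we read off from \eqref{weight} that
$m\leq2\jb{\xi}^{-3/4}l^b$ and
\begin{equation}\label{lower}
\frac1m\leq\Big(\frac{|\xi|}{l}\Big)^{3/8}
+\min\big\{\jb{\xi}^{3/4}l^{b-1},\ \jb{\xi}^{3/4+3\delta}l^{-b}\big\}
\leq2\jb{\xi}^{3/4}l^{-3/8}.
\end{equation}
Since $b>1/2$, the Cauchy--Schwarz inequality in $\tau$ gives
\begin{equation}\label{embed}
\|\jb{\xi}^{-3/16}g\|_{L^2_\xi L^1_\tau}\lesssim\|g\|_{\wh X},\qquad
\|g\|_{\wh Y}\lesssim\|\jb{\xi}^{-3/4}l_K^b\,g\|_{L^2}.
\end{equation}
In particular $Z\subset C(\R;\mathcal H)$.

Elements of $X$ or $Y$ with bounded support in $\xi$ have integrable Fourier
transforms, so their products are defined pointwise. For general elements, the
nonlinear terms are defined by truncating each factor to $|\xi|\leq\nu$ and
letting $\nu\to\infty$. The truncations converge in $X$ and $Y$, so the limits
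exist in $\mathcal S'$ by the bilinear estimates below. Truncation acts at each
fixed time. Hence the nonlinear terms on a time interval depend only on the
factors on that interval. A solution in $Z(I)$ is an element which takes the
given data and satisfies the equations in the sense of distributions.

If $l_K^{-1}\wh F\in\wh Y$, the spatial Fourier transform of $\mathscr BF$ is
understood as
\begin{equation}\label{duhamel}
\frac{e^{it\xi^3}}{2\pi}\int_\R\frac{e^{it\sigma}-1}{i\sigma}\,
\wh F(\sigma+\xi^3,\xi)\,d\sigma .
\end{equation}
The integral converges absolutely for almost every $\xi$, and it defines the
unique solution in $C(\R;H^{-3/4})$ of $(\partial_t+\partial_{xxx})v=F$,
$v(0)=0$. The operator $\mathscr A$ is understood in the same way.

\begin{lemma}\label{linear}
We have
\begin{gather*}
\|\eta_TK(t)v_0\|_Y\lesssim T^{-\delta}\|v_0\|_{H^{-3/4}},\qquad
\|\eta_Tv\|_Y\lesssim T^{-\delta}\|v\|_{Y_1},\\
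\|\eta_T\mathscr BF\|_Y\lesssim T^{-\delta}\|l_K^{-1}\wh F\|_{\wh Y}.
\end{gather*}
The same estimates hold with $S,\mathscr A,l_S,X,H^{-3/16}$ in place of
$K,\mathscr B,l_K,Y,H^{-3/4}$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
We use $\sigma=\tau-\xi^3$ as a variable in place of $\tau$. Let
$\omega(\sigma)=T\jb{T\sigma}^{-3}$. Then
$|\wh{\eta_T}|+T^{-1}|\partial_\sigma\wh{\eta_T}|\lesssim\omega$,
$\|\omega\|_{L^1}=1$, and
$\|m(\xi,l_K)\omega\|_{L^2_\sigma}\lesssim T^{-\delta}\jb{\xi}^{-3/4}$. Thus
\begin{equation}\label{lin1}
\|\omega(\sigma)h(\xi)\|_{\wh Y}\lesssim T^{-\delta}\|\jb{\xi}^{-3/4}h\|_{L^2},
\end{equation}
which gives the first estimate. The function $m(\xi,\cdot)$ is nonnegative,
increasing and concave on $(0,\infty)$, hence subadditive. Therefore
\[
m(\xi,T^{-1}+|\sigma|)\leq m(\xi,T^{-1}+|\sigma-\sigma'|)+m(\xi,1+|\sigma'|).
\]
By Young's inequality in $\sigma$,
\begin{equation}\label{lin2}
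\|\omega*_\sigma g\|_{\wh Y}\lesssim T^{-\delta}\|g\|_{\wh Y_1}
\leq T^{-\delta}\|g\|_{\wh Y},
\end{equation}
which gives the second estimate. For the third, note that
\[
\Big|\frac{\wh{\eta_T}(\sigma-\sigma')-\wh{\eta_T}(\sigma)}{\sigma'}\Big|
\lesssim\frac{\omega(\sigma-\sigma')+\omega(\sigma)}{T^{-1}+|\sigma'|}.
\]
This is clear for $|\sigma'|\geq T^{-1}$, and follows from the mean value
theorem otherwise. With $g=l_K^{-1}|\wh F|$, formula \eqref{duhamel} now gives
$|\mathscr F(\eta_T\mathscr BF)|\lesssim\omega*_\sigma g
+\omega\|g\|_{L^1_\sigma}$, and \eqref{lin1}, \eqref{lin2} apply. For $X$,
replace $m$ by $\jb{\xi}^{-3/16}l^b$ and use \eqref{embed}.
\end{proof}

We turn to the bilinear tools. Write $\zeta_j=(\tau_j,\xi_j)$ and
$\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with the measure $d\zeta_jd\zeta_k$ for
any $j\neq k$. For $M\geq0$ on $\Gamma$, let $[M]$ be the best constant in
\[
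\int_\Gamma M\,f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)
\leq[M]\prod_{j=1}^3\|f_j\|_{L^2},\qquad f_j\geq0.
\]
It is monotone and subadditive in $M$. Given three phases
$\phi_j(\xi)\in\{-\xi^2,\xi^2,\xi^3\}$, put
\[
n_j=\jb{\xi_j},\quad \sigma_j=\tau_j-\phi_j(\xi_j),\quad
l_j=T^{-1}+|\sigma_j|,\quad m_j=m(\xi_j,l_j),\quad L=\max_jl_j.
\]
On $\Gamma$ we have $3L\geq|\sum_j\phi_j(\xi_j)|$. Every positive power of $T$
below comes from $l_j^{-1}\leq T$. Define
\begin{gather*}
\kappa_j=
\begin{cases}
l_j^{-3b/4},&\phi_j=\pm\xi^2,\\
n_j^{1/8}l_j^{-3b/4}+l_j^{-2b/3},&\phi_j=\xi^3,
\end{cases}\\
B_{jk}=|\phi_j'(\xi_j)-\phi_k'(\xi_k)|^{1/2}(l_jl_k)^{-b}.
\end{gather*}
The numerical values are $1-b=0.49$, $3b/4=0.3825$ and $2b/3=0.34$, so
\begin{equation}\label{numbers}
l_j^{b-1}\leq T^{3\delta}l_j^{-3b/4},\qquad
l_j^{-3/8}\leq T^{3\delta}l_j^{-2b/3}.
\end{equation}

\begin{lemma}\label{basic}
Let $\{j,k,p\}=\{1,2,3\}$. Then $[\kappa_j\kappa_k]\lesssim1$ and
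$[B_{jk}]\lesssim1$. Moreover,
\begin{equation}\label{transversal}
\|B_{jk}f(\zeta_p)\|_{L^2(\Gamma)}\lesssim\|f\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof}]
We use the Strichartz estimates \cite{Str,KPV91}
\[
\|S(\pm t)h\|_{L^6(\R^2)}+\||\partial_x|^{1/6}K(t)h\|_{L^6(\R^2)}
+\|K(t)h\|_{L^8(\R^2)}\lesssim\|h\|_{L^2}.
\]
Write a function as an integral in $\sigma_j$ of modulated free solutions, and
apply the Minkowski and Cauchy--Schwarz inequalities. For $\phi_j=\pm\xi^2$
this shows that $f\mapsto\mathscr F^{-1}(l_j^{-b}f)$ maps $L^2$ to $L^6$. For
$\phi_j=\xi^3$ it shows that the symbol $|\xi_j|^{1/6}l_j^{-b}$ gives a map to
$L^6$, and $l_j^{-b}$ a map to $L^8$. Stein interpolation with Plancherel's
identity, with parameters $3/4$, $3/4$ and $2/3$ respectively, yields
$\|\mathscr F^{-1}(\kappa_jf)\|_{L^4}\lesssim\|f\|_{L^2}$. H\"older's
inequality in $L^4\times L^4\times L^2$ then gives
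$[\kappa_j\kappa_k]\lesssim1$.

Now fix $\zeta_p$. The map $\zeta_j\mapsto(\sigma_j,\sigma_k)$ has Jacobian
$|\phi_j'(\xi_j)-\phi_k'(\xi_k)|$, and $\sigma_j+\sigma_k$ is a polynomial in
$\xi_j$ of degree at most three. So either the Jacobian vanishes identically
or the map is at most three-to-one. Hence
\[
\int B_{jk}^2\,d\zeta_j\leq3\Big(\int_\R\jb{\sigma}^{-2b}d\sigma\Big)^2\lesssim1.
\]
This proves \eqref{transversal}, and $[B_{jk}]\lesssim1$ follows by the
Cauchy--Schwarz inequality on $\Gamma$.
\end{proof}

Both terms of the KdV equation lead to expressions of the following form. Let
$\phi_3=\xi^3$, $\Omega\subset\Gamma$ and $W\geq0$, and let $f_1,f_2\geq0$ have
$L^2$ norm at most $1$. Put
\[
G_\Omega(\zeta_3)=\frac{|\xi_3|}{l_3}\int\chi_\Omega W
f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1,\qquad
\mu=|\xi_3|\,n_3^{-3/4}l_3^{b-1},
\]
where $\zeta_2=-\zeta_1-\zeta_3$. By duality and \eqref{embed},
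\begin{equation}\label{dual}
\|G_\Omega\|_{\wh Y}\lesssim[\chi_\Omega\,\mu W],\qquad
\|m_3G_\Omega\|_{L^2}\leq[\chi_\Omega|\xi_3|l_3^{-1}m_3W].
\end{equation}
For each of the two terms, the first bound suffices outside a single region.
In that region the two parts of the $\wh Y$ norm are estimated separately.

\section{The estimates for the coupling terms}\label{coupling}

In this section $(\phi_1,\phi_2,\phi_3)=(-\xi^2,\xi^2,\xi^3)$. Let
$d=\xi_1-\xi_2$ and $R=n_3^2+|d|$. On $\Gamma$ we have $n_1,n_2\leq R$ and
$\sum_j\phi_j(\xi_j)=\xi_3(\xi_3^2+d)$. The resonant set is
\[
\mathcal R=\{|\xi_3|\geq4,\ |\xi_3^2+d|\leq\xi_3^2/2\}.
\]
We compare the multipliers with
\[
E=L^{3/8}(l_1l_2)^{b-1}l_3^{-3/8},\qquad
A_\theta=n_3^{1-\theta/2}\,l_1^{-b}\,l_2^{-\theta b}\,l_3^{-(1-\theta)b},
\quad 0\leq\theta\leq1.
\]

\begin{lemma}\label{geometry}
\textup{(a)} Outside $\mathcal R$ we have $n_3^3+|\xi_3|R\lesssim L$. Also
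$[E]\lesssim T^{3\delta}$.

\textup{(b)} On $\mathcal R$ we have $n_1\sim n_2\sim R\sim n_3^2$ and
$A_\theta\lesssim B_{12}^\theta B_{13}^{1-\theta}$. In particular
$[\chi_{\mathcal R}A_\theta]\lesssim1$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
(a) If $|\xi_3|\geq4$, then $\xi_3^2+|d|\leq5|\xi_3^2+d|$ outside $\mathcal R$.
If $|\xi_3|<4$, then $n_3^3+|\xi_3|R\lesssim1+|\xi_3(\xi_3^2+d)|$. The first
claim follows in both cases. Next, each of the factors $l_1^{b-1}$,
$l_2^{b-1}$, $l_3^{-3/8}$ is at most the corresponding $l_j^{-3/8}$, and at
most $T^{3\delta}\kappa_j$ by \eqref{numbers}. The factor with $l_j=L$ cancels
$L^{3/8}$. Thus $E\leq T^{3\delta}\sum_{j<k}\kappa_j\kappa_k$, and Lemma
\ref{basic} applies.

(b) On $\mathcal R$, both $\phi_1'=-2\xi_1=-d+\xi_3$ and
$\phi_2'=2\xi_2=-d-\xi_3$ lie in $[\xi_3^2/4,7\xi_3^2/4]$. This gives the sizes
of $n_1,n_2,R$. Since $|\phi_1'-\phi_2'|=2|\xi_3|$ and
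$\phi_3'-\phi_1'\geq5\xi_3^2/4$, we also have
\[
B_{12}\gtrsim n_3^{1/2}(l_1l_2)^{-b},\qquad B_{13}\gtrsim n_3(l_1l_3)^{-b}.
\]
Hence $A_\theta\lesssim B_{12}^\theta B_{13}^{1-\theta}\leq B_{12}+B_{13}$, and
Lemma \ref{basic} applies again.
\end{proof}

\begin{prop}\label{uv}
$\|l_S^{-1}\mathscr F(uv)\|_{\wh X}\lesssim T^{3\delta}\|u\|_X\|v\|_Y$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Place $u$ at $\zeta_1$, $v$ at $\zeta_3$ and the output at $-\zeta_2$. By
duality and \eqref{lower}, it suffices to prove $[M]\lesssim T^{3\delta}$ for
\[
M=(n_1/n_2)^{3/16}\,n_3^{3/4}\,l_1^{-b}\,l_2^{b-1}\,l_3^{-3/8}.
\]
Outside $\mathcal R$ we use $n_1\leq n_2n_3$ and
$n_3^{15/16}\lesssim L^{3/8}$ to get $M\lesssim E$. On $\mathcal R$ we have
$n_1\sim n_2$, so $M\lesssim T^{3\delta}A_{1/2}$ because $b/2+3\delta<3/8$.
Lemma \ref{geometry} gives the result.
\end{proof}

\begin{prop}\label{uu}
$\|l_K^{-1}\mathscr F\partial_x(u_1\bar u_2)\|_{\wh Y}
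\lesssim T^{3\delta}\|u_1\|_X\|u_2\|_X$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $\|u_1\|_X=\|u_2\|_X=1$. Place $u_1$ at $\zeta_1$, $\bar u_2$ at $\zeta_2$
and the output at $-\zeta_3$. The $\wh Y$ norm is invariant under
$\zeta\mapsto-\zeta$, and $(n_1n_2)^{3/16}\leq R^{3/8}$. So it suffices to
prove $\|G_\Gamma\|_{\wh Y}\lesssim T^{3\delta}$ for
\[
W=R^{3/8}(l_1l_2)^{-b}.
\]
Outside $\mathcal R$ we have
$\mu W\leq(|\xi_3|R)^{3/8}(l_1l_2)^{-b}l_3^{b-1}\lesssim E$, and \eqref{dual}
applies.

On $\mathcal R$ we have $R^{3/8}\sim n_3^{3/4}$, and the first entry of the
minimum in \eqref{weight} gives
\[
|\xi_3|l_3^{-1}m_3W
\lesssim\big(n_3l_3^{-b}+n_3^{1-3\delta}l_3^{b-1}\big)(l_1l_2)^{-b}
\leq T^{3\delta}(A_0+A_{6\delta}).
\]
Here we used $(1-6\delta)b=0.4794<1-b$. Thus
$\|m_3G_{\mathcal R}\|_{L^2}\lesssim T^{3\delta}$. For the
$L^2_\xi L^1_\tau$ part, take $h=h(\xi_3)\geq0$ with $\|h\|_{L^2}=1$. Then
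\begin{align*}
\int n_3^{-3/4}G_{\mathcal R}\,h\,d\zeta_3
&\lesssim\int_{\mathcal R}n_3l_3^{-1}(l_1l_2)^{-b}f_1f_2h\\
&\lesssim T^{1-b}\,\|B_{13}f_2\|_{L^2(\Gamma)}\,
\|l_2^{-b}f_1h\|_{L^2(\Gamma)}\lesssim T^{1-b}.
\end{align*}
The first norm is bounded by \eqref{transversal}. In the second we fix
$\zeta_1$, and integrate in $\tau_2$ and then in $\xi_2$.
\end{proof}

\section{Bilinear estimate for the KdV term}\label{kdv}

\begin{prop}\label{vv}
$\|l_K^{-1}\mathscr F\partial_x(v_1v_2)\|_{\wh Y}
\lesssim T^{3\delta}\|v_1\|_Y\|v_2\|_Y$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Now all three phases are $\xi^3$. Let $\|v_1\|_Y=\|v_2\|_Y=1$. We must prove
$\|G_\Gamma\|_{\wh Y}\lesssim T^{3\delta}$ for $f_j=m_j|\wh{v_j}|$ and
$W=1/(m_1m_2)$.

Let $N=\max_jn_j$. On $\Gamma$ the two largest $|\xi_j|$ are at least
$(N-1)/2$, and $\sum_j\xi_j^3=3\xi_1\xi_2\xi_3$. Consequently
\begin{gather}
L\geq\max\{1,|\xi_1\xi_2\xi_3|\}\gtrsim N^2\min_j|\xi_j|,\label{resonance}\\
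B_{jk}\gtrsim N(l_jl_k)^{-b}\quad\text{if } n_j\leq N/10,\ k\neq j.
\label{separated}
\end{gather}
From \eqref{lower} and \eqref{numbers} we also have
\begin{equation}\label{L4}
1/m_j\lesssim T^{3\delta}N^{5/8}\kappa_j,\qquad \mu\leq N^{1/8}\kappa_3.
\end{equation}
Let $p$ be the first index with $l_p=L$, and let $j,k$ be the other two. We
divide $\Gamma$ into three regions.

\medskip
\noindent\textbf{Case 1.} $\min\{n_j,n_k\}\leq N/10$.
For $q=1,2$ put $\rho_q=n_q^{3/4}+n_q^{3/8}L^{1/8}$. By \eqref{lower},
$l_q^b/m_q\leq L^{2\delta}\rho_q$. Also
$l_3^b\mu\leq L^{2\delta}|\xi_3|^{1/4}$. We claim that
\[
|\xi_3|^{1/4}\rho_1\rho_2\lesssim NL^{3/8}.
\]
If $|\xi_3|$ is the smallest frequency, then by \eqref{resonance} the left side
is
\[
\lesssim|\xi_3|^{1/4}\big(N^{3/2}+N^{3/4}L^{1/4}\big)\lesssim NL^{1/4}.
\]
Otherwise, by symmetry, let $|\xi_1|$ be the smallest. Then $n_1^3\lesssim L$,
so $\rho_1\lesssim L^{1/4}$, while $|\xi_3|^{1/4}\rho_2\lesssim NL^{1/8}$. This
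proves the claim. Together with \eqref{separated} it gives
\[
\mu W\lesssim NL^{3/8+6\delta}(l_1l_2l_3)^{-b}
\lesssim L^{5\delta-1/8}B_{jk}\leq T^{3\delta}B_{jk},
\]
and \eqref{dual} and Lemma \ref{basic} apply.

\medskip
In the remaining cases $n_j,n_k>N/10$. Then either $N\leq20$ or
$|\xi_j|,|\xi_k|\geq N/20$. Either way, the first inequality in
\eqref{resonance} yields
\begin{equation}\label{ratio}
|\xi_p|/l_p\lesssim N^{-2}.
\end{equation}

\noindent\textbf{Case 2.} $n_j,n_k>N/10$ and $p=3$.
Call this region $\Omega$. The second entry of the minimum in \eqref{weight},
together with \eqref{L4} and \eqref{ratio}, gives
\[
|\xi_3|l_3^{-1}m_3W\leq(|\xi_3|/l_3)^{5/8}W\lesssim N^{-5/4}W
\lesssim T^{3\delta}\kappa_1\kappa_2.
\]
Thus $\|m_3G_\Omega\|_{L^2}\lesssim T^{3\delta}$. For the other part of the
norm we use
\[
|\xi_3|/l_3\lesssim(N^{-2})^{5/6}(TN)^{1/6}\leq T^{1/6}(n_1n_2)^{-3/4}.
\]
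The functions $V_q(\xi)=\jb{\xi}^{-3/4}\|\wh{v_q}(\cdot,\xi)\|_{L^1}$ have
$L^2$ norm at most $1$. Hence
\[
\int G_\Omega\,d\tau_3\lesssim T^{1/6}(V_1*V_2)(-\xi_3)\leq T^{1/6}.
\]
This is enough, because $\jb{\xi}^{-3/4}\in L^2(\R)$.

\medskip
\noindent\textbf{Case 3.} $n_j,n_k>N/10$ and $p\neq3$.
By symmetry let $p=1$. Put $D=\{|\xi_1|<1,\ N>20\}$. Outside $D$,
\eqref{ratio} and $l_1\geq1$ give $l_1\gtrsim n_1N^2\geq n_1^3$, so
\[
n_1^{3/4+3\delta}l_1^{-b}=n_1^{-3/4}(n_1^3/l_1)^b
\lesssim(n_1/l_1)^{3/8}\lesssim N^{-3/4}.
\]
By \eqref{lower} and \eqref{ratio}, throughout Case 3 we therefore have
\[
1/m_1\lesssim N^{-3/4}+\chi_D\,l_1^{-b}.
\]
For the first term, \eqref{L4} gives
$N^{-3/4}\mu/m_2\lesssim T^{3\delta}\kappa_2\kappa_3$. On $D$ we have
$n_1\leq N/10$, so \eqref{lower} and \eqref{separated} give
\[
l_1^{-b}\mu/m_2\lesssim Nl_1^{-b}(l_2l_3)^{-3/8}
\leq Nl_1^{-b}\big(l_2^{-3/4}+l_3^{-3/4}\big)
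\lesssim T^{3\delta}(B_{12}+B_{13}).
\]
Thus $\mu W\lesssim T^{3\delta}(\kappa_2\kappa_3+B_{12}+B_{13})$, and
\eqref{dual} and Lemma \ref{basic} apply.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For $z=(u,v)$ and $z'=(u',v')$ in $Z$, define the real-bilinear map
\[
Q(z,z')=\eta_T\Big(-i\alpha\mathscr A(uv'),\
\mathscr B\partial_x\big(\gamma u\overline{u'}-vv'/2\big)\Big),
\]
and let $z_0=\eta_T(S(t)u_0,K(t)v_0)$. By Lemma \ref{linear} and Propositions
\ref{uv}, \ref{uu} and \ref{vv}, there is $C=C(\alpha,\gamma)$ such that
\begin{equation}\label{final}
\|z_0\|_Z\leq CT^{-\delta}\|(u_0,v_0)\|_{\mathcal H},\qquad
\|Q(z,z')\|_Z\leq CT^{2\delta}\|z\|_Z\|z'\|_Z.
\end{equation}
Choose $T$ with $8C^2T^\delta r\leq1$. Then $z\mapsto z_0+Q(z,z)$ maps the
closed ball of radius $2CT^{-\delta}r$ in $Z$ into itself, with Lipschitz
constant at most $1/2$. Its fixed point solves \eqref{model} on $[-T,T]$. It is
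a Lipschitz function of the data, and a real analytic one by the implicit
function theorem. If $v_0$ is real, the iteration keeps $v$ real.

For uniqueness, let $z,z'\in Z$ solve \eqref{model} on $I$ with the same data.
For any $T\leq1$ we have $z-z'=Q(z,z-z')+Q(z-z',z')$ on $J=I\cap[-T,T]$. The
values of $Q$ on $J$ depend only on the values of its arguments on $J$, so
\eqref{final} holds for the quotient norms as well. Lemma \ref{linear} gives
$\|z\|_{Z(J)}\leq\|\eta_Tz\|_Z\lesssim T^{-\delta}\|z\|_{Z_1}$, and likewise
for $z'$. Hence
\[
\|z-z'\|_{Z(J)}\lesssim
T^{\delta}\big(\|z\|_{Z_1}+\|z'\|_{Z_1}\big)\|z-z'\|_{Z(J)}.
\]
For small $T$ this forces $z=z'$ on $J$. By translation in time, the set
$\{t\in I:z(t)=z'(t)\}$ is open in $I$. It is closed by continuity, so it
equals $I$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{triangle}}]
Replace $\jb{\xi}^{-3/16}$ by $\jb{\xi}^{s_1}$ in the norm of $\wh X$, and
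multiply both weights in the norm of $\wh Y$ by $\jb{\xi}^{s_2+3/4}$. Lemma
\ref{linear} is unaffected, since its operators commute with spatial Fourier
multipliers. Proposition \ref{vv} persists because $n_3\leq n_1n_2$,
$s_2+3/4\geq0$, and its proof involves only $|\wh{v_1}|$ and $|\wh{v_2}|$.

Note that $0\leq-s_1\leq3/16$. In Proposition \ref{uv} the factor
$(n_1/n_2)^{3/16}$ becomes $(n_1/n_2)^{-s_1}$. This is still at most
$n_3^{3/16}$, and it is still bounded on $\mathcal R$. In Proposition \ref{uu}
the factor $(n_1n_2)^{3/16}$ becomes
\[
n_3^{s_2+3/4}(n_1n_2)^{-s_1}\leq n_3^{3/4}(R/n_3^2)^{-2s_1}\leq R^{3/8},
\]
by $s_2\leq4s_1$ and $R\geq n_3^2$. So the same $W$ can be used. Thus
\eqref{final} holds in the new spaces, and the proof of Theorem \ref{main}
applies.
\end{proof}

\end{document}
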